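\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\pmax}{\overline{p}}
\newcommand{\pmin}{\underline{p}}

\title{\textbf{On the Convergence of Nash Dynamics in Matching Markets:\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller collects bids from $n$ unit-demand buyers and charges the highest prices that clear the reported market. The buyers then revise their bids, one at a time. Chen and Deng proved that if the buyers use the aligned best response, this process converges from any initial bids and in any order of play. The final allocation is efficient, and from an aligned start the final prices are within one bid increment of the VCG prices.

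We give a short, self-contained proof of these results. It follows one number for each buyer, his marginal contribution to the reported welfare. A move sets the mover's contribution to one bid increment and, unless it is his first move, increases nobody else's. Convergence follows by counting, with an explicit bound on the number of moves.
\end{abstract}

\section{Introduction}

A matching market~\cite{SS} usually has many competitive equilibria. A seller who wants revenue will choose the one with the highest prices, and the buyers then have reason to understate their values. The Nash dynamics of this game lets the buyers take turns, each answering the current bids of the others with a best response. One would like to know whether the process stops, and where.

With a single item the mechanism is a first price auction and the answer is easy. A buyer who moves bids one increment $\epsilon$ above his strongest rival. From then on nobody leads by more than $\epsilon$, so every later move raises a bid, and bids are bounded.

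With several items, a winner who revises his bids can push a price up, and some best response rules cycle. Chen and Deng~\cite{CD} exhibited both effects. They also singled out a rule, the \emph{aligned best response}, under which a buyer subtracts one common amount from all his values, and they proved the following two theorems. The first is their main result.

\medskip
\noindent\textbf{Theorem.} \textit{Whatever the initial bids and the order of play, the aligned best response dynamics of the maximum equilibrium mechanism reaches a Nash equilibrium after finitely many moves, and the final allocation maximizes the true social welfare.}

\medskip
\noindent\textbf{Theorem.} \textit{If the initial bids are aligned, for instance truthful, then each final price equals the minimum equilibrium price of the true market or exceeds it by $\epsilon$.}
\medskip

We prove both theorems by carrying the single item argument over to many items. The role of a buyer's lead is played by his \emph{margin}, the amount by which the maximum reported welfare would drop if he left. A move makes the mover's margin exactly $\epsilon$. The main observation is that, among all ways for him to shift his values by a common amount, this move also minimizes the margin of every other buyer. So, apart from the disturbance caused by first moves, a margin that has once been $\epsilon$ never exceeds $\epsilon$ again, and its owner can only raise his bids.

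\subsection{Related Work and Motivation}

The closest work is that of Chen and Deng~\cite{CD}, to whom the model, the bidding rule and the theorems are due. Their convergence proof is the only one we know. It treats winners and losers separately, and establishes a monotonicity property of prices and the invariance of the allocation under a winner's move (their Lemma~3.3 and Corollary~3.1). It then follows alternating paths through the four possible pairs of consecutive movers (Propositions~3.1 and~3.2) and extends the result by induction (Corollary~3.2). Here that whole chain is replaced by one formula for the margin, in Lemma~\ref{lem:monotone}. We keep their idea of treating first moves separately. We also keep one alternating path argument, from their Corollary~2.1 and the start of the proof of their Lemma~3.1; it is proved in full as Lemma~\ref{lem:entry}. The only result we use without proof is the theorem of Shapley and Shubik~\cite{SS} that minimum and maximum equilibria exist, which is needed to define the game.

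The tools are classical. The dual function in Section~2 comes from~\cite{SS} and is the Lyapunov function of Ausubel~\cite{Aus}. Shapley~\cite{Sha} showed that agents on the same side of an assignment problem are substitutes, and Lemma~\ref{lem:monotone} is an expression of that principle. The effect of entry on prices was studied by Demange and Gale~\cite{DG} and by Mo~\cite{Mo}. The link between marginal contributions and minimum prices, which we rederive in Appendix~\ref{app:limit}, is in Leonard~\cite{Leo}. Bids shifted by a common amount are the profit-target bids of Bernheim and Whinston~\cite{BW}. Counting steps of size $\epsilon$ in a monotone quantity is familiar from the auction algorithm of Bertsekas~\cite{Ber}.

Convergence results for other games include those of Nisan et al.~\cite{NSVZ} for auctions with unit-demand bidders, Hoy et al.~\cite{HJW} for pay-your-bid auctions with utility targets, and Br\^anzei and Filos-Ratsikas~\cite{BF} for multi-unit markets with budgets. Babaioff et al.~\cite{BLNP} bound the inefficiency of equilibria of Walrasian mechanisms, including the one considered here.

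\medskip
{\em Organization.} Section~2 sets up the game. Section~3 defines the bidding rule and proves convergence. Section~4 describes the final prices and allocation, and Section~5 concludes. The remaining proofs are in the appendices. Finiteness of the number of moves needs only Lemmas~\ref{lem:entry} and~\ref{lem:monotone}.

\section{Preliminaries}

There are $n$ buyers and $m$ items. An \emph{option} is an item or the symbol $\emptyset$, which stands for buying nothing. Buyer $i$ has a value $v_{ij}\ge0$ and a bid $b_{ij}\ge 0$ for each item $j$. Prices are nonnegative, and $v_{i\emptyset}=b_{i\emptyset}=p_\emptyset=0$. An \emph{allocation} $x$ gives each buyer an option $x_i$ and gives no item twice. Buyer $i$ is a \emph{loser} if $x_i=\emptyset$ and a \emph{winner} otherwise. With maxima taken over all options, put
\[
B_i(p)=\max_j\,(b_{ij}-p_j),\qquad V_i(p)=\max_j\,(v_{ij}-p_j).
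\]
Both functions are nonnegative and nonincreasing in $p$. Buyer $i$ \emph{demands} $j$ at $p$ if $b_{ij}-p_j=B_i(p)$.

\begin{definition}{\sc (Competitive equilibrium)}
A pair $(p,x)$ is an \emph{equilibrium} of the bid profile $b$ if every buyer $i$ demands $x_i$ at $p$ and every unsold item has price zero.
\end{definition}

Shapley and Shubik~\cite{SS} proved that every profile $b$ has an equilibrium, and that its equilibrium price vectors have a coordinatewise least element $\pmin(b)$ and a greatest element $\pmax(b)$. Define
\[
W(b)=\max_x\sum_i b_{ix_i},\qquad L_b(p)=\sum_iB_i(p)+\sum_jp_j .
\]
For every $x$ and $p$ we have $\sum_i b_{ix_i}\le\sum_i(B_i(p)+p_{x_i})\le L_b(p)$, with equality throughout exactly when $(p,x)$ is an equilibrium. Since an equilibrium exists,
\begin{equation}\label{eq:dual}
W(b)\le L_b(p),\quad\text{with equality if and only if $p$ is an equilibrium price vector of $b$.}
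\end{equation}
For the same reason, the equilibrium allocations are the allocations attaining $W(b)$, and each of them forms an equilibrium with each equilibrium price vector.

\subsection{Maximum Equilibrium Mechanism Game}

The conventions are those of~\cite{CD}. Values and bids are multiples of a fixed $\epsilon>0$, and $b_{ij}\le v_{ij}$. The mechanism charges $p=\pmax(b)$ and selects an equilibrium allocation $x$ in which nobody receives an item on which he bids zero. (Such an item would be free, so it can be left unsold.) Ties are otherwise broken arbitrarily, and the outcome is recomputed whenever a bid changes. The \emph{utility} of buyer $i$ is $u_i=v_{ix_i}-p_{x_i}$, so
\[
0\le u_i\le V_i(p).
\]

Buyers judge a bid by its worst case. With the other bids fixed, a bid \emph{guarantees} the least utility it yields among the allocations that the mechanism may select. A \emph{best response} is a bid with the largest guarantee. The game is at a \emph{Nash equilibrium} if no buyer has a bid that guarantees more than his present utility.

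\subsection{Maximum Equilibrium and the Entry of a Buyer}

Write $b_{-i}$ for the profile $b$ with the bids of $i$ replaced by zeros, and $b_{-ik}$ when this is done for both $i$ and $k$. The next lemma says that the maximum prices of a market still clear it after one more buyer enters, whatever he bids.

\begin{lemma}\label{lem:entry}{\sc (Entry)}
Let $q=\pmax(b_{-i})$. For each option $j$ that $i$ demands at $q$, the profile $b$ has an equilibrium $(q,x)$ with $x_i=j$. Consequently
\[
q\le\pmax(b)\qquad\text{and}\qquad W(b)=W(b_{-i})+B_i(q).
\]
Moreover, the maximum equilibrium prices of every profile are multiples of $\epsilon$.
\end{lemma}

\section{Best Response Dynamics}

\subsection{Best Response Strategy}

For a buyer $i$, put
\[
q^i=\pmax(b_{-i}),\qquad d_i=V_i(q^i).
\]
These depend only on the bids of the others. By Lemma~\ref{lem:entry}, $d_i$ is a multiple of $\epsilon$, and whatever $i$ bids,
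\begin{equation}\label{eq:cap}
0\le u_i\le V_i(\pmax(b))\le d_i .
\end{equation}
Write $z^+=\max\{z,0\}$. The bid of $i$ has \emph{target} $t\ge0$ if $b_{ij}=(v_{ij}-t)^+$ for all $j$. For such a bid,
\begin{equation}\label{eq:target}
B_i(p)=(V_i(p)-t)^+\qquad\text{for all }p\ge0 .
\end{equation}

\begin{definition}{\sc (Aligned best response)}
On his turn, buyer $i$ keeps his bid if $u_i=d_i$. If $u_i<d_i$, he submits the bid with target $d_i-\epsilon$. A \emph{move} is a turn on which the bid changes. The dynamics is \emph{at rest} if no buyer would move.
\end{definition}

This is exactly the rule of~\cite[Lemmas~3.1 and~3.2]{CD}, with its two cases merged. There the maximum defining $d_i$ omits $\emptyset$, and the bid is also kept when that maximum is nonpositive; by~\eqref{eq:cap}, this is our case $u_i=d_i=0$. Also, a loser there uses the current prices $p$ in place of $q^i$. But if $i$ loses, the current outcome is an equilibrium of $b_{-i}$ too, so $p\le q^i$, and Lemma~\ref{lem:entry} gives $p=q^i$.

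\begin{lemma}\label{lem:best}{\sc (Best response)}
Suppose that $d_i>0$ and that the bid of $i$ has target $d_i-\epsilon$. Let $p=\pmax(b)$. Then $u_i=V_i(p)\ge d_i-\epsilon$ in every equilibrium allocation, and no bid guarantees more.
\end{lemma}

At rest, each buyer either has $u_i=d_i$ or holds the bid of Lemma~\ref{lem:best}. By~\eqref{eq:cap} in the first case and by the lemma in the second, he has $u_i=V_i(p)$ and cannot guarantee more. This proves the following.

\begin{corollary}\label{cor:rest}
A state at rest is a Nash equilibrium, and its outcome $(p,x)$ is a competitive equilibrium of the true values $v$.
\end{corollary}

\subsection{Properties of the Best Response}

The \emph{margin} of buyer $i$ is
\[
\mu_i=W(b)-W(b_{-i}).
\]
By Lemma~\ref{lem:entry} and~\eqref{eq:target},
\begin{equation}\label{eq:margin}
\mu_i=(d_i-t)^+\qquad\text{if the bid of $i$ has target $t$.}
\end{equation}
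In particular, a move sets the margin of the mover to $\epsilon$. Its effect on the other buyers is the key to convergence.

\begin{lemma}\label{lem:monotone}{\sc (Monotonicity of margins)}
If a buyer whose current bid has a target makes a move, then the margin of no other buyer increases.
\end{lemma}

The hypothesis holds at every move of a buyer after his first. It cannot be dropped.

\begin{example}{\sc (A first move can raise a margin)}
Let $\epsilon=1$ and take two items. Buyer $1$ has values and bids $(5,0)$. Buyer $2$ has values $(4,10)$ and bids $(4,0)$. Then $\mu_1=5-4=1$. Buyer $2$ loses and has $d_2=10$, so he moves to the bid $(0,1)$. Now $\mu_1=6-1=5$.
\end{example}

\subsection{Convergence of the Best Response Dynamics}

Let $H=\max_{i,j}v_{ij}/\epsilon$.

\begin{theorem}\label{thm:main}
For any initial bids, any sequence of turns and any tie-breaking, the aligned best response dynamics makes at most $Hn(n+1)/2$ moves. Hence, if every buyer keeps receiving turns, it comes to rest at a Nash equilibrium.
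\end{theorem}

\begin{proof}
Start a new \emph{phase} whenever some buyer is about to make his first move. There are at most $n$ phases, and at most $s$ different buyers move in phase $s$. Lemma~\ref{lem:monotone} applies to every move of a phase after the opening one.

Consider two successive moves of a buyer $i$ in the same phase, and let $t$ be the target he chooses at the earlier one. That move makes $\mu_i=\epsilon$, and the moves of the others do not increase $\mu_i$. So just before the later move, \eqref{eq:margin} gives $d_i-t\le\epsilon$. His new target $d_i-\epsilon$ is therefore at most $t$, and it differs from $t$ because his bid changes.

Thus the targets chosen by a buyer within a phase strictly decrease. They lie in $\{0,\epsilon,\dots,(H-1)\epsilon\}$, so he moves at most $H$ times in the phase. The total is at most $H(1+2+\dots+n)$. If every buyer receives a turn after the last move, the final state is at rest, and Corollary~\ref{cor:rest} applies.
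\end{proof}

If all initial bids have targets, as truthful bids do, then Lemma~\ref{lem:monotone} applies to every move. No division into phases is needed, and the bound becomes $nH$.

\section{Characterization of the Limit: From Maximum to Minimum Equilibrium}

The three results of this section are Theorems~4.1--4.3 of~\cite{CD}. The first concerns all Nash equilibria, whether or not the dynamics reaches them.

\begin{theorem}\label{thm:gap}
At a Nash equilibrium with bids $b$, we have $\pmax_j(b)-\pmin_j(b)\in\{0,\epsilon\}$ for every item $j$.
\end{theorem}

Call the bid of $i$ \emph{aligned} if $v_{ij}-b_{ij}$ is the same for all items $j$ with $b_{ij}>0$. Every bid with a target is aligned. So all bids at rest are aligned provided that each buyer either started with an aligned bid or has moved. Let $p^*=\pmin(v)$, the vector of VCG prices~\cite{Leo}.

\begin{theorem}\label{thm:vcg}
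If the dynamics is at rest and all bids are aligned, then for every item $j$,
\[
\pmin_j(b)\le p^*_j\le\pmax_j(b)\le\pmin_j(b)+\epsilon .
\]
In particular, the price charged for $j$ is $p_j^*$ or $p_j^*+\epsilon$.
\end{theorem}

Efficiency needs no assumption on the initial bids.

\begin{theorem}\label{thm:welfare}
The allocation at rest maximizes the true social welfare $\sum_iv_{ix_i}$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:welfare} give the first theorem of the introduction, and Theorem~\ref{thm:vcg} gives the second.

\section{Concluding Remarks}

The convergence proof uses the structure of the market only through Lemma~\ref{lem:entry}: an entering buyer adds to the welfare exactly his surplus at the previous maximum prices, and he does not lower those prices. Margins depend only on optimal welfare values, so the proof never has to follow the allocation from one move to the next. This is why it needs no case distinction between winners and losers and no particular tie-breaking rule.

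The linear dependence on $H$ is unavoidable, since two buyers with equal values for one item may outbid each other in steps of $\epsilon$, as noted in~\cite{CD}. We have not tried to optimize the dependence on $n$.

\appendix

\section{Proof of Lemma~\ref{lem:entry}}

\begin{proof}
Let $(q,y)$ be an equilibrium with maximum prices, for any profile. Draw an arrow from each sold item to every option that its holder demands at $q$. Call an option \emph{open} if it is $\emptyset$ or an unsold item.

From every option $j$ there is a path, possibly of length zero, to an open option. Otherwise the set $T$ of options reachable from $j$ consists of sold items whose holders demand nothing outside $T$. If all prices in $T$ rise by the same sufficiently small amount, every buyer still demands his option and unsold items are still free. This contradicts the maximality of $q$.

Open options have price zero, and the price difference along an arrow is a difference of two bids. So all prices in $q$ are multiples of $\epsilon$.

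Now let the profile be $b_{-i}$. We may take $y_i=\emptyset$, since any item held by $i$ would be free. Let $j$ be an option that $i$ demands at $q$ under $b$, and take a simple path from $j$ to an open option. Give $j$ to $i$, and move each holder on the path one arrow forward. Every buyer gets an option he demands, no item is given twice, and every sold item stays sold. This is the required equilibrium $(q,x)$ of $b$. Hence $q\le\pmax(b)$, and by~\eqref{eq:dual},
\[
W(b)=L_b(q)=L_{b_{-i}}(q)+B_i(q)=W(b_{-i})+B_i(q).\qedhere
\]
\end{proof}

\section{Proofs in Section~3}

\subsection{Proof of Lemma~\ref{lem:best}}

\begin{proof}
Write $q=q^i$ and $t=d_i-\epsilon$. By~\eqref{eq:margin}, $W(b)=W(b_{-i})+\epsilon$, so $b_{ix_i}>0$ in every equilibrium allocation $x$. Thus $v_{ix_i}=t+b_{ix_i}$, and \eqref{eq:target} gives $u_i=t+B_i(p)=\max\{t,V_i(p)\}$. Since $u_i\le V_i(p)$, we get $u_i=V_i(p)\ge t$.

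If $V_i(p)=d_i$, no bid does better, by~\eqref{eq:cap}. Otherwise $V_i(p)=t$, so $B_i(p)=0$ and $L_{b_{-i}}(p)=L_b(p)=W(b_{-i})+\epsilon$. Let $b'$ be obtained from $b$ by changing the bid of $i$, and let $B_i'$ be the corresponding function. Since $q\le p$, there are two cases.
\begin{itemize}
\item $B_i'(p)<B_i'(q)$. The difference is at least $\epsilon$, so by Lemma~\ref{lem:entry},
\[
L_{b'}(p)=W(b_{-i})+\epsilon+B_i'(p)\le W(b_{-i})+B_i'(q)=W(b').
\]
By~\eqref{eq:dual}, $p$ is an equilibrium price vector of $b'$. So $\pmax(b')\ge p$, and the new bid yields at most $V_i(p)$.

\item $B_i'(p)=B_i'(q)$. Let $j$ be an option that $i$ demands at $p$ under $b'$, taking $j=\emptyset$ if $B_i'(p)=0$. Then $B_i'(q)\ge b'_{ij}-q_j\ge b'_{ij}-p_j=B_i'(q)$, so $q_j=p_j$ and $i$ demands $j$ at $q$. By Lemma~\ref{lem:entry}, some equilibrium allocation of $b'$ gives $j$ to $i$. As $j=\emptyset$ or $b'_{ij}>0$, the mechanism may select one that does so. The price of $j$ is then at least $q_j=p_j$, so the new bid guarantees at most $V_i(p)$.\qedhere
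\end{itemize}
\end{proof}

\subsection{Proof of Lemma~\ref{lem:monotone}}

\begin{proof}
Let $k$ be the mover, let $i\ne k$, and put $r=\pmax(b_{-ik})$. Lemma~\ref{lem:entry}, applied to $i$ in the profile $b_{-k}$, gives $r\le q^k$ and hence $V_k(r)\ge d_k$. Suppose the bid of $k$ has target $t$. Apply Lemma~\ref{lem:entry} to $k$ in the profiles $b$ and $b_{-i}$, use~\eqref{eq:target}, and subtract:
\[
\mu_i=\bigl[W(b_{-k})-W(b_{-ik})\bigr]-\bigl[(V_k(r)-t)^+-(d_k-t)^+\bigr].
\]
The first bracket, $r$ and $d_k$ do not depend on the bid of $k$. The second bracket is at most $V_k(r)-d_k$, with equality whenever $t\le d_k$. So the new target $d_k-\epsilon$ minimizes $\mu_i$ among all targets.
\end{proof}

\section{Proofs in Section~4}\label{app:limit}

\subsection{Proof of Theorem~\ref{thm:gap}}

\begin{proof}
First let $b$ be any profile, let $x$ be an equilibrium allocation, and put $s=\pmin(b)$. Unsold items have price zero in every equilibrium. Let $j=x_i$ be a sold item. Both $(s,x)$ and $(q^i,x)$ are equilibria of $b$, so by~\eqref{eq:dual} and Lemma~\ref{lem:entry},
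\[
b_{ij}-s_j=B_i(s)=L_b(s)-L_{b_{-i}}(s)\le W(b)-W(b_{-i})=B_i(q^i)=b_{ij}-q^i_j .
\]
Since also $s\le q^i$, we get $s_j=q^i_j$. In particular, minimum equilibrium prices are always multiples of $\epsilon$.

At a Nash equilibrium, $u_i\ge d_i-\epsilon$; this follows from Lemma~\ref{lem:best} if $d_i>0$ and is trivial otherwise. For $j=x_i$ it gives $v_{ij}-\pmax_j(b)\ge v_{ij}-q^i_j-\epsilon$, that is, $\pmax_j(b)\le s_j+\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vcg}}

\begin{proof}
By Corollary~\ref{cor:rest}, the outcome $(p,x)$ is an equilibrium of $v$. So $p^*\le p$, and $(p^*,x)$ is an equilibrium of $v$ as well. We check that $(p^*,x)$ is an equilibrium of $b$.

A loser $i$ has $b_{ij}-p_j^*\le v_{ij}-p^*_j\le0$ for all $j$. A winner $i$ has $b_{ix_i}>0$. By alignment, he ranks the items with positive bids in the same way under $b$ as under $v$, so $x_i$ is best among them at $p^*$. An option with bid zero gives him at most $0\le b_{ix_i}-p_{x_i}\le b_{ix_i}-p^*_{x_i}$.

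Hence $\pmin(b)\le p^*\le p=\pmax(b)$. Theorem~\ref{thm:gap} supplies the remaining inequality, and all three vectors consist of multiples of $\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:welfare}}

\begin{proof}
By Corollary~\ref{cor:rest}, $x$ is an equilibrium allocation of $v$, so it attains $W(v)$.
\end{proof}

\end{document}
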